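\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.75cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{assum}[thmx]{Assumption}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mcq}{\mathcal{Q}}
\newcommand{\mcv}{\mathcal{V}}
\newcommand{\mcz}{\mathcal{Z}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mtc}{\mathtt{c}}
\newcommand{\vep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\tde}{\tilde{\delta}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Weyl}{\mathrm{Weyl}_g}
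\newcommand{\Vp}{\mathcal{V}^{\mathrm{pl}}}
\newcommand{\Vt}{\mathcal{V}^{\mathrm{tr}}}
\newcommand{\Vg}{\mathcal{V}^{\mathrm{Gr}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[Sharp quantitative stability of the Yamabe problem: a short proof]
{A short proof of the sharp quantitative stability of the Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Kim found the optimal rate at which a nonnegative almost solution of the Yamabe equation on a closed $N$-manifold approaches the sum of a solution and $\nu$ bubbles, provided that $3\le N\le5$ or $\nu=1$. We prove all of their estimates, and their optimality, by one short argument in the energy space. Hardy's inequality turns every error estimate into a one-dimensional integral, which gives the correct logarithm for $N=6$, and a single test function bounds the deficit from below. The proof needs no pointwise estimate of the remainder, no coercivity inequality, and no expansion of two-bubble integrals. It also covers $N\ge6$ and $\nu\ge2$.
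\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivations}
Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $N\ge3$ which has positive Yamabe invariant and is not conformally equivalent to the round sphere. Put
\[p=\tfrac{N+2}{N-2},\quad m=\tfrac{N-2}{2},\quad \kappa_N=\tfrac{N-2}{4(N-1)},\quad \mcl_g=-\Delta_g+\kappa_NR_g.\]
Conformal metrics of constant scalar curvature come from solutions of the Yamabe equation
\begin{equation}\label{yam}
\mcl_gu=u^p,\quad u\ge0\quad\text{on }M.
\end{equation}
We give $H^1(M)$ the norm $\|v\|=\langle\mcl_gv,v\rangle^{1/2}$, denote the dual norm by $\|\cdot\|_*$, and set
\[F(v)=\mcl_gv-v_+^p,\qquad \Gamma(v)=\|F(v)\|_*.\]

By a theorem of Struwe, a nonnegative function $u$ with bounded energy and small deficit $\Gamma(u)$ is close to a solution of \eqref{yam} plus finitely many bubbles. The stability problem asks how close. On the sphere it was solved by Ciraolo, Figalli, and Maggi \cite{CFM} for one bubble, by Figalli and Glaudo \cite{FG} for $N\le5$, and by Deng, Sun, and Wei \cite{DSW} for $N\ge6$. Chen and Kim \cite{CK} treated the other manifolds, where the answer depends on the geometry even for one bubble. Their proof handles four regimes separately, and for $N\ge6$ it rests on a linear theory in weighted $L^\infty$-spaces. Our aim is to obtain their results from a single elementary argument.

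\subsection{Global compactness result}
The bubbles
\[U_{\delta,z}(y)=\alpha_N\Big(\frac{\delta}{\delta^2+|y-z|^2}\Big)^m,\qquad \alpha_N=(N(N-2))^{m/2},\]
solve $-\Delta U=U^p$ in $\R^N$. We write $U_\delta=U_{\delta,0}$, viewed also as a function of $|y|$, and $U=U_1$. Fix a small $r_0>0$ and a smooth $\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,r_0/2]$ and $0$ on $[r_0,\infty)$. Consider the conditions
\begin{equation}\label{near}
\begin{gathered}
\Big\|u-u_0-\sum_{i=1}^\nu(\chi U_{\tde_i})\big(d_g(\cdot,\txi_i)\big)\Big\|\le\vep_0,\\
\tde_i\le\vep_0,\qquad \bigg(\frac{\tde_i}{\tde_j}+\frac{\tde_j}{\tde_i}+\frac{d_g(\txi_i,\txi_j)^2}{\tde_i\tde_j}\bigg)^{-m}\le\vep_0\quad(i\ne j).
\end{gathered}
\end{equation}
The next result explains why they are natural. We use it only for Corollary \ref{cor}.

\begin{thmx}[Struwe \cite{S}; see also \cite{BC,DHR}]\label{struwe}
Let $u_n\ge0$ be bounded in $H^1(M)$ with $\Gamma(u_n)\to0$. Then there are a smooth solution $u_0$ of \eqref{yam} and an integer $\nu\ge0$ such that, along a subsequence, $u_n$ satisfies \eqref{near} for suitable parameters with $\vep_0\to0$, and $\|u_n\|^2\to\|u_0\|^2+\nu\int_{\R^N}|\nabla U|^2$. Either $u_0>0$ or $u_0=0$.
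\end{thmx}

\subsection{Main results}
We speak of the \emph{mass case} if $N\le5$ or $(M,g)$ is locally conformally flat (l.c.f.), and of the \emph{Weyl case} otherwise.

\begin{assum}\label{assum}
We are given $\nu\ge1$, $w_0>0$, and a solution $u_0$ of \eqref{yam} which is non-degenerate, that is, $\mcl_g-pu_0^{p-1}$ has trivial kernel. (This is automatic for $u_0=0$.) The function $u\in H^1(M)$ is nonnegative and satisfies \eqref{near} for some $(\tde_i,\txi_i)\in(0,\infty)\times M$. If we are in the Weyl case and either $u_0=0$ or $N\ge11$, then $|\Weyl(\txi_i)|\ge w_0$ for all $i$.
\end{assum}

Let $g_\xi=\Lambda_\xi^{p-1}g$ be conformal normal metrics \cite{LP}, depending smoothly on $\xi\in M$. Thus $\Lambda_\xi(\xi)=1$, $\nabla\Lambda_\xi(\xi)=0$, and $\det g_\xi=1+O(|y|^\theta)$ in $g_\xi$-normal coordinates $y$ at $\xi$, with $\theta$ large and fixed. Let $G_g$ be the Green's function of $\mcl_g$ and $\gamma_N=(N-2)|\mathbb S^{N-1}|$. With $d=d_g(\cdot,\xi)$ and $r=d_{g_\xi}(\cdot,\xi)$, the three families of bubble-like functions in \cite{CK} are
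\begin{align*}
\Vp_{\delta,\xi}&=\chi(d)U_\delta(d)+(1-\chi(d))U_\delta(r_0/2),\\
\Vt_{\delta,\xi}&=\Lambda_\xi\,\chi(r)U_\delta(r),\\
\Vg_{\delta,\xi}&=\gamma_NG_g(\cdot,\xi)\big[\chi(r)r^{N-2}U_\delta(r)+(1-\chi(r))\alpha_N\delta^m\big].
\end{align*}
Following that paper, we select
\begin{equation}\label{choice}
\mcv=\begin{cases}
\Vp&\text{if }N\le5\text{ and }u_0>0,\\
\Vt&\text{in the Weyl case, if }u_0>0\text{ or }N\ge11,\\
\Vg&\text{otherwise}.
\end{cases}
\end{equation}
The rates of stability are
\[\zeta_0(t)=\begin{cases}t&\text{if }N\le5,\\ t|\log t|^{1/2}&\text{if }N=6,\\ t^{\frac{N+2}{2(N-2)}}&\text{if }N\ge7,\end{cases}\]
and
\[\zeta(t)=\begin{cases}
t&\text{in the Weyl case, if }\nu=1,\ u_0=0,\ N\ge7,\\
t^{\min\{1,\frac{N+2}{16}\}}&\text{in the Weyl case, if }\nu=1,\ u_0>0,\ N\ge11,\\
\zeta_0(t)&\text{otherwise}.
\end{cases}\]

\begin{thm}\label{main}
There are $\vep_0,C>0$, depending only on $(M,g)$, $\nu$, $u_0$, and on $w_0$ when the Weyl tensor enters Assumption \ref{assum}, with the following property. If $u$ satisfies Assumption \ref{assum}, then for some $(\delta_i,\xi_i)\in(0,\infty)\times M$,
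\begin{equation}\label{est}
\Big\|u-u_0-\sum_{i=1}^\nu\mcv_{\delta_i,\xi_i}\Big\|\le C\zeta(\Gamma(u)).
\end{equation}
\end{thm}

\begin{rmk}
(1) For $N\le5$ this is \cite[Theorems 1.1 and 1.2]{CK}, and for $N\ge6$, $\nu=1$ it is \cite[Theorem 1.3]{CK}. The case $N\ge6$, $\nu\ge2$ is left open in \cite[Remark 1.5]{CK}. We claim no priority for it, since \cite{CKW} refers to further work on manifolds that we have not seen.

\smallskip\noindent(2) The hypothesis in \cite{CK} is $\Weyl(\txi_1)\ne0$, so one takes $w_0=|\Weyl(\txi_1)|$. The dependence of $C$ on this number is not displayed there, but it is present in the proof and cannot be avoided; see Remark \ref{w0}.
\end{rmk}

The rate $\zeta$ cannot be improved. The next theorem contains \cite[Theorem 1.6]{CK}.

\begin{thm}\label{opt}
Let $\nu$, $w_0$, $u_0$ be as in Assumption \ref{assum}, with $w_0<\max_M|\Weyl|$ in the Weyl case. There is $c>0$ such that for every $\vep_0>0$, some $u_*$ satisfying Assumption \ref{assum} obeys
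\[\inf\Big\{\Big\|u_*-u_0-\sum_{i=1}^\nu\mcv_{\delta_i,\xi_i}\Big\|:(\delta_i,\xi_i)\in(0,\infty)\times M\Big\}\ge c\,\zeta(\Gamma(u_*))>0.\]
\end{thm}

As in \cite{CK}, Theorems \ref{struwe} and \ref{main} give a global statement.

\begin{cor}\label{cor}
Suppose that all solutions of \eqref{yam} are non-degenerate and, in the Weyl case, that $\Weyl$ vanishes nowhere. For each $C_0>0$ there is $C>0$ such that every $u\ge0$ with $\|u\|^2\le C_0$ satisfies \eqref{est} for some solution $u_0$, some $\nu\ge0$ with $\nu\int_{\R^N}|\nabla U|^2\le C_0$, and some $(\delta_i,\xi_i)$. Here $\mcv$ and $\zeta$ are those attached to $(u_0,\nu)$, and $\zeta(t)=t$ if $\nu=0$.
\end{cor}

\subsection{Related results}
The general scheme is to estimate the remainder by the linearized equation and the parameters by testing with a dilation. It goes back to Bahri \cite{B} and Rey \cite{R}, and it underlies \cite{FG,DSW,CK}. Gradient lower bounds near sums of bubbles on manifolds, akin to Proposition \ref{lower}, were proved by Malchiodi and Mayer \cite{MM} for the prescribed scalar curvature problem. Our way of choosing which bubble to dilate is a sequential form of the induction in \cite{FG,DSW}. Lemma \ref{linear} is a version of the usual invertibility lemma of Lyapunov--Schmidt reductions; see \cite{RV}. The one-bubble computations descend from Aubin \cite{Au} and Schoen \cite{Sc}, and have counterparts in \cite{EPV,CK}.

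The closest earlier simplification is due to Chen, Kim, and Wei \cite{CKW}, for the Brezis--Nirenberg problem. They replace coercivity by blow-up analysis, as we do, and observe that their upper bounds require pointwise estimates only if $N=6$. Such estimates remain in their treatment of that dimension and of optimality. The use of a positive part in Section \ref{sec:opt} also appears in \cite{CKW}. For one hyperbolic and one Euclidean profile on hyperbolic space, Wei, Yan, and Yang \cite{WYY} obtain the six-dimensional rate from the dual norm of the residual, after first controlling the parameters. We proceed in the same order.

\subsection{Novelty of the proof}
Four observations shorten the argument.

\smallskip\noindent(1) We measure errors by Hardy's inequality rather than in $L^{2N/(N+2)}$. This loses no logarithm for $N=6$. All towers and clusters of bubbles, as well as the interaction with $u_0$, reduce to the integral $\int_1^St^{N-7}dt$ (Lemma \ref{inter}).

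\smallskip\noindent(2) The lower bound for $\Gamma(u)$ does not involve the family of bubble-like functions, so we may prove it with the most convenient one. In the Weyl case this is always $\Vt$. For the family in \eqref{choice}, Theorem \ref{main} then needs only an upper bound on the error.

\smallskip\noindent(3) The interaction term is nonnegative, and so is the dilation derivative of a bubble outside its core. For a lower bound one can discard everything but a fixed multiple of the core, where $u_0$ and the wider bubbles are almost constant (Lemma \ref{sign}).

\smallskip\noindent(4) Since $F$ is locally Lipschitz, optimality follows from a lower bound on the deficit of the competitors. One explicit test function provides it (Lemma \ref{annulus}).

\subsection{Structure of the paper}
Section \ref{sec:set} fixes the setting and estimates the errors. Theorem \ref{main}, Theorem \ref{opt}, and Corollary \ref{cor} are proved in Sections \ref{sec:main}, \ref{sec:opt}, and \ref{sec:cor}. Appendix \ref{app} contains three elementary lemmas. No result of \cite{CK} is used.

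\subsection{Conventions}
\begin{itemize}
\item[-] We work with sequences and suppress their index $n$. Constants in $\lesssim$, $\simeq$, $O(\cdot)$ do not depend on $n$, and $o(\cdot)$ refers to $n\to\infty$. Statements are meant for large $n$.
\item[-] Integrals without a domain are over $(M,dv_g)$, and $\B_R=\{y\in\R^N:|y|<R\}$.
\item[-] $Z^0=\pa_\delta U_{\delta}|_{\delta=1}=m\frac{|y|^2-1}{|y|^2+1}U$ and $Z^k=\pa_{z_k}U_{1,z}|_{z=0}$ for $1\le k\le N$. Also $Z^k_\delta=\delta^{-m}Z^k(\cdot/\delta)$.
\item[-] We use freely that $\zeta_0$ and $\zeta$ are increasing and doubling near $0$, and that $t\le\zeta(t)\le\zeta_0(t)=o(\sqrt t)$ as $t\to0$.
\end{itemize}

\section{The error terms}\label{sec:set}
\subsection{Classical facts}
We quote four results. The estimates in them are uniform in $\xi$.

\smallskip\noindent(F1) \emph{Hardy's inequality.} One has $\|\phi/d\|_{L^2}\lesssim\|\phi\|$ for $d=d_g(\cdot,\xi)$, and hence
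\begin{equation}\label{hardy}
\|f\|_*\lesssim\|d\cdot f\|_{L^2}.
\end{equation}

\noindent(F2) \emph{Non-degeneracy of the bubble} \cite{R,BE}. The kernel of $-\Delta-pU^{p-1}$ in $\dot H^1(\R^N)$ is spanned by $Z^0,\dots,Z^N$.

\smallskip\noindent(F3) \emph{Conformal normal coordinates} \cite[Theorem 5.1 and Lemma 6.4]{LP}. One has $R_{g_\xi}=O(r^2)$ and $\Delta_{g_\xi}R_{g_\xi}(\xi)=-\frac16|\Weyl(\xi)|^2$. Write $\gamma_NG_{g_\xi}(\cdot,\xi)=r^{2-N}(1+h)$ for $r\le r_0$. Then
\begin{equation}\label{green}
h=\begin{cases}
A(\xi)r^{N-2}+O(r^{N-1})&\text{in the mass case},\\
c_6|\Weyl(\xi)|^2r^4|\log r|+O(r^4)&\text{if }N=6,\\
O(r^4)&\text{if }N\ge7,
\end{cases}
\end{equation}
where $A$ is continuous and $c_6>0$. These expansions may be differentiated once. If $(M,g)$ is l.c.f., one possible choice of $g_\xi$ is flat near $\xi$; see also \cite{EPV}.

\smallskip\noindent(F4) \emph{The positive mass theorem} \cite{SY1,SY2,LP}. In the mass case, $A>0$ on $M$.

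\smallskip
We shall also use that $|f_1|\le f_2$ implies $\|f_1\|_*\le\|f_2\|_*$, because $\phi$ and $|\phi|$ have equal norms. By Sobolev's inequality, $F:H^1\to H^{-1}$ is $C^1$, and $F'(v)=\mcl_g-pv_+^{p-1}$ is bounded and uniformly continuous on bounded sets.

\subsection{Setting of the problem}\label{setting}
To prove Theorem \ref{main}, it suffices to take a sequence of functions $u$ satisfying Assumption \ref{assum} with $\vep_0\to0$, and to prove \eqref{est} along a subsequence with $C$ independent of $n$. We arrange that $\tde_1\ge\dots\ge\tde_\nu$, and define the rescalings
\[T_iv(y)=\tde_i^{\,m}\,v\big(\exp_{\txi_i}(\tde_iy)\big)\quad\text{for }|y|<r_0/\tde_i.\]

To a pair $(\delta,\xi)$ we attach the functions
\[s=\delta+d_g(\cdot,\xi),\qquad B=\delta^ms^{2-N},\qquad\text{so that } B^p=\delta^{m+2}s^{-N-2}.\]
In polar coordinates, $\int\phi(s)\lesssim\int_\delta^L\phi(t)t^{N-1}dt$ for $\phi\ge0$, where $L=\delta+\operatorname{diam}M$.

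The factors $\Lambda_\xi$ and $1+h$ are positive, uniformly Lipschitz, and equal to $1$ at $\xi$. So for bounded $\delta$, each of the families $V=\Vp,\Vt,\Vg$, and $(\chi U_\delta)(d)$ has the following properties.
\begin{itemize}
\item[(V1)] $V\ge0$ and $V+s|\nabla V|\lesssim B$. Also $V\gtrsim B$ on a ball of fixed radius about $\xi$, and on all of $M$ for $\Vg$.
\item[(V2)] The map $(\delta,\xi)\mapsto V_{\delta,\xi}\in L^1(M)$ is continuous.
\item[(V3)] If $\delta/\tde_i\to\mu\in(0,\infty)$ and $\tde_i^{-1}\exp_{\txi_i}^{-1}\xi\to z$, then $T_iV_{\delta,\xi}\to U_{\mu,z}$ in $W^{1,\infty}_\loc(\R^N)$.
\end{itemize}

Call parameters $(\delta_i,\xi_i)_{i=1}^\nu$ \emph{close} if $\delta_i/\tde_i\to1$ and $d_g(\xi_i,\txi_i)=o(\tde_i)$. Given a family and close parameters, we write $V_i$, $s_i$, $B_i$ for the associated functions, and
\[\sigma=u_0+V_1+\dots+V_\nu.\]
By (V1), the energy of $V_i$ in $\{s_i>R\delta_i\}$ is $O(R^{2-N})$. Hence (V3) and \eqref{near} give $\|u-\sigma\|\to0$.

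If $u_0>0$, we regard it as one more bubble: we put $V_0=u_0$, $\delta_0=1$, and fix any $\xi_0$. Then $V_0\simeq B_0\simeq1$ and (V1) holds. \emph{Sums over bubbles without a stated range include the index $0$ exactly when $u_0>0$.} For $i\ne j$ let
\[D_{ij}=\delta_i+\delta_j+d_g(\xi_i,\xi_j),\qquad q_{ij}=\big(\delta_i\delta_j/D_{ij}^2\big)^m,\qquad \mcq=\sum_{i<j}q_{ij}.\]
Note that $q_{0j}\simeq\delta_j^m$, and that $\mcq=0$ if $\nu=1$ and $u_0=0$. The effect of the geometry is measured by
\[\omega(t)=\begin{cases}
t^{N-2}&\text{in the mass case},\\
t^4\log(2+1/t)&\text{in the Weyl case, }N=6,\\
t^4&\text{in the Weyl case, }N\ge7.
\end{cases}\]
The basic small quantity is
\[\Omega=\mcq+\sum_{j=1}^\nu\omega(\delta_j)\to0.\]
It does not depend on the family, and another choice of close parameters changes it by a factor $1+o(1)$.

Lemma \ref{two} with $a=N+2$ gives
\begin{equation}\label{BB}
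\int B_i^pB_j\lesssim q_{ij}\quad(i\ne j).
\end{equation}
Thus $T_iB_j\to0$ in $L^1_\loc$. Since $T_iB_j$ is bounded in $L^{p+1}$,
\begin{equation}\label{decouple}
T_iB_j\to0\quad(j\ne i)\qquad\text{and}\qquad T_i\sigma\to U\qquad\text{in }L^q_\loc(\R^N)\text{ for all }q<p+1.
\end{equation}

Finally, we split the error as
\begin{equation}\label{split}
F(\sigma)=\sum_{i=1}^\nu F(V_i)-I,\qquad I=\sigma^p-\sum_iV_i^p=\sum_i\big(\sigma^{p-1}-V_i^{p-1}\big)V_i\ge0.
\end{equation}

\subsection{Preliminary computations}
Let $K(a,b)=\max\{a,b\}^{p-1}\min\{a,b\}$ for $a,b\ge0$. This function is homogeneous of degree $p$ and nondecreasing in each variable.

\begin{lemma}\label{inter}
We have $I\simeq\sum_{i\ne j}K(V_i,V_j)$. Moreover, $\int IB_j\lesssim\mcq$ for all $j$, and $\|I\|_*\lesssim\zeta_0(\mcq)$.
\end{lemma}
\begin{proof}
At a given point, let $a\ge b$ be the two largest of the numbers $V_i$. Then
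\[(p-1)a^{p-1}b\le(a+b)^p-a^p-b^p\le I\le\sigma^p-a^p\lesssim a^{p-1}b,\]
which is the first claim. It implies $IB_j\lesssim\sum_{i\ne k}B_i^pB_k$, so the second claim follows from \eqref{BB}.

For the third, it is enough by symmetry to estimate $f=K(B_i,B_j)\one_{\{s_j\le s_i\}}$. Put $t=s_j/\delta_j$ and $S=D_{ij}/\sqrt{\delta_i\delta_j}$, so that $q_{ij}=S^{2-N}$ and $\sqrt{\delta_i/\delta_j}\le S$. As $s_i+s_j\ge D_{ij}$, on $\{s_j\le s_i\}$ we have $s_i/\sqrt{\delta_i\delta_j}\ge\max\{S/2,t/S\}$. Therefore
\[\delta_j^mB_j=t^{2-N},\qquad \delta_j^mB_i\lesssim\max\{S,t/S\}^{2-N}\]
there. Now \eqref{hardy}, centered at $\xi_j$, yields
\begin{align*}
\|f\|_*^2&\lesssim\int_1^\infty K\big(t^{2-N},\max\{S,t/S\}^{2-N}\big)^2\,t^{N+1}dt\\
&=S^{4-2N}\int_1^St^{N-7}dt+S^{-8}\int_S^{S^2}t^{5-N}dt+S^8\int_{S^2}^\infty t^{-N-3}dt.
\end{align*}
The substitution $t\mapsto S^2/t$ turns the second term into the first, and the third is $q_{ij}^2/(N+2)$. It remains to observe that, for small $q$,
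\begin{equation}\label{zeta}
q^2\int_1^{S}t^{N-7}dt\simeq\zeta_0(q)^2\quad\text{if }S\simeq q^{-\frac1{N-2}}.\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{error}
The following estimates hold as $\delta\to0$, uniformly in $\xi$.
\begin{enumerate}
\item If $N\le5$, then $\Gamma(\Vp)\lesssim\delta^m$.
\item In the Weyl case, $|F(\Vt)|\lesssim s^2B$, and $\Gamma(\Vt)\lesssim\delta^m$, $\delta^4|\log\delta|^{1/2}$, $\delta^4$ for $N\le9$, $N=10$, $N\ge11$, respectively.
\item $|F(\Vg)|\lesssim(s/d)\,\omega(s)B^p$ and $\Gamma(\Vg)\lesssim\|s\,\omega(s)B^p\|_{L^2}\lesssim\zeta_0(\omega(\delta))$. In the Weyl case with $N\ge7$, the last bound improves to $\omega(\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In normal coordinates at $\xi$, for $w=U_\delta$ or $w=Z^k_\delta$,
\begin{equation}\label{crude}
\mcl_gw+\Delta w=O\big(|y|^2|\nabla^2w|+|y||\nabla w|+|w|\big)=O(B).
\end{equation}
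Also $\Vp=O(\delta^m)$ in $C^2$ where $d\ge r_0/2$. So $|F(\Vp)|\lesssim B$, and the claim follows from
\begin{equation}\label{normB}
\|B\|_*^2\lesssim\|sB\|_{L^2}^2\lesssim\delta^{N-2}\int_\delta^Lt^{5-N}dt.
\end{equation}

For (2) and (3), recall that $\mcl_g(\Lambda_\xi v)=\Lambda_\xi^p\mcl_{g_\xi}v$, $dv_{g_\xi}=\Lambda_\xi^{p+1}dv_g$, and $G_g(\cdot,\xi)=\Lambda_\xi G_{g_\xi}(\cdot,\xi)$. Multiplication by $\Lambda_\xi$ therefore preserves all the norms and pairings involved. So \emph{in computations with a single $\Vt$ or $\Vg$ we take $g=g_\xi$ and $\Lambda_\xi=1$}. Then $\Delta_gf=\Delta f+O(r^{\theta-1})f'$ for radial $f$.

\smallskip(2) We have
\begin{equation}\label{FT}
F(\Vt)=\big(\kappa_NR_{g_\xi}+O(r^{\theta-2})\big)U_\delta\quad\text{for }r\le r_0/2,
\end{equation}
and $F(\Vt)=O(\delta^m)$ elsewhere. This gives the pointwise bound, and \eqref{hardy} gives $\Gamma(\Vt)^2\lesssim\delta^{N-2}\int_\delta^Lt^{9-N}dt$.

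\smallskip(3) The function $\Vg$ is Lipschitz, so it suffices to compute away from $\xi$. Let $G=\gamma_NG_g(\cdot,\xi)$ and $f=r^{N-2}U_\delta$. Where $r\ge r_0/2$, we have $\Vg=\alpha_N\delta^mG+O(\delta^{m+2})$ in $C^2$, and so $F(\Vg)=O(\delta^{m+2})$. Where $r\le r_0/2$, we have $\Vg=Gf=(1+h)U_\delta$ and
\[\mcl_g\Vg=-G\Delta_gf-2f'\pa_rG=(1+h)U_\delta^p-2r^{2-N}f'\big(\pa_rh+O(r^{\theta-1})\big).\]
Since $r^{2-N}f'=(\delta^2+r^2)U_\delta^p/(Nr)$, it follows that
\begin{equation}\label{FG}
-F(\Vg)=\Big[(1+h)^p-(1+h)+\frac{2(\delta^2+r^2)}{Nr}\big(\pa_rh+O(r^{\theta-1})\big)\Big]U_\delta^p.
\end{equation}
By \eqref{green}, $|h|+r|\pa_rh|\lesssim\omega(r)$. The bracket is thus $O(s^2r^{-2}\omega(r))$, and the pointwise bound follows because $\omega(t)/t$ is nondecreasing. By \eqref{hardy},
\[\Gamma(\Vg)^2\lesssim\|s\,\omega(s)B^p\|_{L^2}^2\lesssim\delta^{N+2}\int_\delta^L\omega(t)^2t^{-N-3}dt.\]
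In the mass case this is $\delta^{N+2}\int_\delta^Lt^{N-7}dt\simeq\zeta_0(\delta^{N-2})^2$. In the Weyl case it is of order $\delta^8|\log\delta|^3\simeq\zeta_0(\omega(\delta))^2$ if $N=6$, and of order $\delta^8$ if $N\ge7$.
\end{proof}

In the mass case, \eqref{green} and \eqref{FG} give more precisely, for $r\le r_0/2$,
\begin{equation}\label{Fmass}
-F(\Vg)=\big(A(\xi)+O(r)\big)\Big[(p-1)r^{N-2}+\tfrac{2(N-2)}{N}r^{N-4}(\delta^2+r^2)\Big]U_\delta^p.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec:main}
The theorem is a consequence of the error estimates above and two propositions.

\begin{prop}\label{upper}
For each of the families $\Vp$, $\Vt$, $\Vg$, there are close parameters such that $\|u-\sigma\|\lesssim\Gamma(u)+\Gamma(\sigma)$.
\end{prop}

\begin{prop}\label{lower}
We have $\Omega\lesssim\Gamma(u)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{upper} to the family \eqref{choice}. By Proposition \ref{lower}, it suffices to show that $\Gamma(\sigma)\lesssim\zeta(\Omega)$. (This also gives $\Gamma(u)\to0$, since $\|u-\sigma\|\to0$.)

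The family $\Vp$, and the family $\Vt$ for $N\le10$, are selected only if $u_0>0$. For them, Lemma \ref{error} gives $\Gamma(V_i)\lesssim\zeta_0(\delta_i^m)\lesssim\zeta_0(\mcq)$. Hence \eqref{split} and Lemmas \ref{inter} and \ref{error} show that $\Gamma(\sigma)\lesssim\zeta_0(\Omega)$ in all cases, and that
\[\Gamma(\sigma)\lesssim\zeta_0(\mcq)+\Omega\quad\text{in the Weyl case with }N\ge7.\]
Let $\nu=1$ in the last estimate. If $u_0=0$, then $\mcq=0$. If $u_0>0$, then $\zeta_0(\mcq)\simeq\delta_1^{(N+2)/4}\le\Omega^{(N+2)/16}$. This covers the two exceptional lines in the definition of $\zeta$.
\end{proof}

\subsection{Proof of Proposition \ref{upper}}
For $1\le i\le\nu$ and $0\le k\le N$, set
\[\ell_i^k(v)=\int_{\B_1}Z^k\,T_iv\,dy.\]
These functionals are uniformly bounded on $H^1(M)$. Let $X$ be their common kernel. By symmetry, the matrix $(\int_{\B_1}Z^kZ^l)_{k,l}$ is diagonal with positive diagonal entries.

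\begin{lemma}\label{linear}
For each family and all close parameters, the map
\[\mca:X\times\R^{\nu(N+1)}\to H^{-1}(M),\qquad \mca(\phi,\mtc)=F'(\sigma)\phi-\sum_{i=1}^\nu\sum_{k=0}^N\mtc_i^k\ell_i^k,\]
is invertible, and $\|\mca^{-1}\|\lesssim1$.
\end{lemma}
\begin{proof}
Since $F'(\sigma)$ is Fredholm of index $0$ and $\operatorname{codim}X\le\nu(N+1)$, the map $\mca$ is Fredholm of nonnegative index. It is thus enough to rule out a subsequence with $\|\phi\|+|\mtc|=1$ and $\mca(\phi,\mtc)\to0$. We may assume that $\mtc\to\bar\mtc$, that $\phi\rightharpoonup\phi_0$ in $H^1(M)$, and that $T_i\phi\rightharpoonup\phi_i\in\dot H^1(\R^N)$ in $H^1_\loc$.

Let $\psi\in C_c^\infty(\R^N)$. The function $T_i^{-1}\psi$, extended by zero, is bounded in $H^1(M)$ and is $O(B_i)$ pointwise. Testing with it and using \eqref{decouple}, we find in the limit
\[-\Delta\phi_i-pU^{p-1}\phi_i=\one_{\B_1}\sum_k\bar\mtc_i^kZ^k\quad\text{in }\R^N.\]
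Pairing with $Z^l$ shows that $\bar\mtc=0$. Since $\int_{\B_1}Z^k\phi_i=0$ for all $k$, (F2) then gives $\phi_i=0$. Testing with a fixed $\psi\in C^\infty(M)$ gives $\mcl_g\phi_0=pu_0^{p-1}\phi_0$, and so $\phi_0=0$.

By Rellich's theorem, $\int\phi^2\to0$ and $\int_{\{s_i\le R\delta_i\}}B_i^{p-1}\phi^2\to0$ for each $R$. The integral over $\{s_i>R\delta_i\}$ is $O(R^{-2})$ by H\"older's inequality. Hence $\int\sigma^{p-1}\phi^2\to0$, and testing with $\phi$ yields $\|\phi\|\to0$. This is a contradiction.
\end{proof}

\begin{proof}[Completion of the proof of Proposition \ref{upper}]
For $\tau=(t_i,z_i)_{i=1}^\nu$ in the closed unit ball of $(\R\times\R^N)^\nu$, let $\sigma_\tau$ have the parameters $(e^{t_i}\tde_i,\exp_{\txi_i}(\tde_iz_i))$. By (V2), (V3), and \eqref{decouple}, the maps $\Phi_n(\tau)=(\ell_i^k(\sigma_\tau-u))_{i,k}$ are continuous and converge uniformly to
\[\Phi(\tau)=\Big(\int_{\B_1}Z^k\,(U_{e^{t_i},z_i}-U)\,dy\Big)_{i,k}.\]
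Here $\Phi(0)=0$ and $D\Phi(0)$ is positive definite. So for each small $\epsilon>0$ and large $n$ we have $\Phi_n(\tau)\cdot\tau>0$ on $|\tau|=\epsilon$, and Brouwer's theorem provides a zero of $\Phi_n$ with $|\tau|<\epsilon$. Letting $\epsilon\to0$ slowly, we obtain close parameters with $\rho=u-\sigma\in X$. As $\|\rho\|\to0$, Lemma \ref{linear} gives
\[\|\rho\|\lesssim\|F'(\sigma)\rho\|_*\le\|F(u)-F(\sigma)\|_*+o(\|\rho\|).\qedhere\]
\end{proof}

\subsection{Proof of Proposition \ref{lower}}\label{sub:lower}
The statement involves no family, so we may choose one. The \emph{reference family} is $\Vg$ in the mass case and $\Vt$ in the Weyl case. If $(M,g)$ is l.c.f., we build it from metrics $g_\xi$ that are flat on $\{r\le r_0\}$, decreasing $r_0$ for this purpose if needed. In this subsection $\sigma$ is formed with the reference family and close parameters. For $1\le j\le\nu$, put
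\[\mcz_j^k=\Lambda_{\xi_j}\,\chi(|y|)Z^k_{\delta_j}(y),\]
where $y$ denotes $g_{\xi_j}$-normal coordinates at $\xi_j$. Then $|\mcz_j^k|\lesssim V_j$ and $\|\mcz_j^k\|\lesssim1$.

Lemmas \ref{inter} and \ref{error} give $\|I\|_*=o(\sqrt\Omega)$ and $\Gamma(V_j)^2=o(\omega(\delta_j))$, whence
\begin{equation}\label{small}
\Gamma(\sigma)=o(\sqrt\Omega).
\end{equation}
In the Weyl case we have $\delta^{N-2}=o(\omega(\delta))$, and therefore
\begin{equation}\label{far}
q_{ij}D_{ij}^{N-2}=(\delta_i\delta_j)^m=o(\Omega)\quad\text{for }1\le i\ne j\le\nu.
\end{equation}

\begin{lemma}\label{proj}
If $\|\rho\|=o(\sqrt\Omega)$, then for $1\le j\le\nu$ and $0\le k\le N$,
\[-\big\langle F(\sigma+\rho),\mcz_j^k\big\rangle=\int I\mcz_j^k+\mfa(\xi_j)\,\omega(\delta_j)\one_{k=0}+o(\Omega).\]
Here $\mfa$ is a positive dimensional multiple of $A$ in the mass case, and of $|\Weyl|^2$ in the Weyl case.
\end{lemma}
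\begin{proof}
Write $\mcz=\mcz_j^k$. In view of \eqref{split}, there are three things to check.

\step{Step 1.} \emph{The remainder $\rho$ contributes $o(\Omega)$.} For $a\ge0$ and $b\in\R$,
\[a\,\big|(a+b)_+^p-a^p-pa^{p-1}b\big|\lesssim a^{p-1}b^2+|b|^{p+1},\]
as one sees by treating $|b|\le a/2$ and $|b|>a/2$ separately. Since $|\mcz|\lesssim\sigma$, this implies
\[\langle F(\sigma+\rho)-F(\sigma),\mcz\rangle=\langle F'(\sigma)\mcz,\rho\rangle+O(\|\rho\|^2).\]
So we only need $\|F'(\sigma)\mcz\|_*\lesssim\sqrt\Omega$. By \eqref{split}, $(\sigma^{p-1}-V_j^{p-1})|\mcz|\lesssim I$. Combining this with $-\Delta Z^k=pU^{p-1}Z^k$, \eqref{crude}, and $|h|\lesssim\omega(r)$, we get
\[|F'(\sigma)\mcz|\lesssim I+\omega(s_j)B_j^p+B_j.\]
The first two terms have norm $o(\sqrt\Omega)$ by Lemmas \ref{inter} and \ref{error}(3). If $N\le5$, or in the Weyl case, \eqref{normB} gives $\|B_j\|_*^2\lesssim\omega(\delta_j)$. In the remaining case $g_{\xi_j}$ is flat, the left side of \eqref{crude} vanishes, and $B_j$ can be replaced by the cut-off error $\delta_j^m=\sqrt{\omega(\delta_j)}$.

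\step{Step 2.} \emph{We have $\int|F(V_i)|B_j=o(\Omega)$ for $1\le i\ne j\le\nu$.} In the Weyl case, $|F(V_i)|\lesssim B_i$, and Lemma \ref{two} with $a=N-2$ bounds the integral by $Cq_{ij}D_{ij}^2$. This is $o(\Omega)$ along subsequences with $D_{ij}\to0$, and by \eqref{far} also along those with $D_{ij}\gtrsim1$.

In the mass case we use Lemma \ref{error}(3). On $\{s_i\ge2\delta_i\}$ we have $|F(V_i)|\lesssim s_iB_i^p$, so this region contributes $O(\delta_iq_{ij})$ by Lemma \ref{two} with $a=N+1$. After rescaling, the Cauchy--Schwarz inequality bounds the rest by $C\omega(\delta_i)\|T_iB_j\|_{L^2(\B_2)}$, which is $o(\Omega)$ by \eqref{decouple}.

\step{Step 3.} \emph{We have $-\langle F(V_j),\mcz\rangle=(\mfa(\xi_j)\one_{k=0}+o(1))\,\omega(\delta_j)$.} We drop the index $j$. In the mass case, the region $r\ge r_0/2$ contributes $O(\delta^N)$. By \eqref{Fmass} and dominated convergence,
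\[-\delta^{2-N}\langle F(V),\mcz\rangle=A(\xi)\int_{\R^N}\Big[(p-1)|y|^{N-2}+\tfrac{2(N-2)}{N}|y|^{N-4}(1+|y|^2)\Big]U^pZ^k\,dy+o(1).\]
For $k\ge1$ the integrand is odd. For $k=0$, apply Lemma \ref{scale} with $(a,b)=(N-2,\frac Nm)$ and $(a,b)=(N-4,\frac{N-1}m)$. The integrals of the two terms have the signs of $N-2$ and $N-3$, so their sum is positive.

In the Weyl case, let $P$ be the quadratic Taylor polynomial of $R_{g_\xi}$ at $\xi$. By (F3), it is homogeneous and has mean $-|\Weyl(\xi)|^2/(12N)$ on the unit sphere. By \eqref{FT},
\[-\langle F(V),\mcz\rangle=-\kappa_N\delta^4\int_{\B_{r_0/(2\delta)}}PUZ^k\,dy+O\Big(\int s^3B^2\Big),\]
and $\int s^3B^2\lesssim\delta^{N-2}\int_\delta^Lt^{6-N}dt=o(\omega(\delta))$. The main term vanishes for $k\ge1$. For $k=0$ it equals
\[\frac{\kappa_N}{12N}|\Weyl(\xi)|^2\,\delta^4\int_{\B_{r_0/(2\delta)}}|y|^2UZ^0\,dy.\]
If $N\ge7$, this integral has a positive limit by Lemma \ref{scale} with $(a,b)=(2,2)$. If $N=6$, the integrand is asymptotic to $2\alpha_6^2|y|^{-6}$, so the integral is asymptotic to a positive multiple of $|\log\delta|$.
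\end{proof}

\begin{lemma}\label{sign}
There are $c,C>0$ such that for each $1\le j\le\nu$,
\[\int I\mcz_j^0\ge c\sum_{i:\,i<j}q_{ij}-C\sum_{i:\,i>j}q_{ij}-o(\Omega).\]
\end{lemma}
\begin{proof}
By Lemma \ref{scale} with $(a,b)=(0,p)$, we can fix $R\ge2$ such that $c_R=p\int_{\B_R}U^{p-1}Z^0>0$. Let $E$ be the ball of radius $R\tde_j$ about $\txi_j$. Outside $E$ we have $\mcz_j^0\ge0$, so $\int I\mcz_j^0\ge\int_EI\mcz_j^0$.

Let $i<j$. Then $\delta_j^2\lesssim\delta_i\delta_j=o(D_{ij}^2)$, so $s_i\simeq D_{ij}$ on $E$. By (V1),
\[T_jV_i\lesssim T_jB_i\simeq q_{ij}\quad\text{and}\quad|\nabla T_jV_i|\lesssim q_{ij}\delta_j/D_{ij}=o(\Omega)\quad\text{on }\B_R.\]
Put $\lambda=\sum_{i<j}T_jV_i(0)=O(\Omega)$, $\hat\sigma=\sum_{i\le j}V_i$, and $\hat I=\hat\sigma^p-\sum_{i\le j}V_i^p$, the sums being over $i$. Uniformly on $\B_R$ we have $T_j\hat\sigma=T_jV_j+\lambda+o(\Omega)$, $T_jV_j\to U$, and $T_j\mcz_j^0\to Z^0$. Taylor's formula gives
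\[\int_E\hat I\mcz_j^0=c_R\lambda+o(\Omega).\]
On $E$ we also have $\hat\sigma\lesssim B_j$, and hence $|I-\hat I|\lesssim\sum_{i>j}(B_j^{p-1}B_i+B_i^p)$. By \eqref{BB},
\[\int_E|I-\hat I|\,|\mcz_j^0|\lesssim\sum_{i:\,i>j}q_{ij}.\]
Finally, (V1) gives $T_jV_i(0)\gtrsim q_{ij}$ for $i<j$, except possibly in the Weyl case with $i\ge1$ and $D_{ij}\gtrsim1$. There $q_{ij}=o(\Omega)$ by \eqref{far}. This bounds $\lambda$ from below as required.
\end{proof}

\begin{proof}[Completion of the proof of Proposition \ref{lower}]
Suppose that $\Gamma(u)=o(\Omega)$ along a subsequence. Choose the parameters by Proposition \ref{upper} for the reference family. Then $\|u-\sigma\|=o(\sqrt\Omega)$ by \eqref{small}. Write
\[\Omega=\sum_{j=1}^\nu\Omega_j,\qquad \Omega_j=\omega(\delta_j)+\sum_{i:\,i<j}q_{ij}.\]
We may assume that all ratios $\Omega_j/\Omega$ converge. Let $j$ be the largest index with a positive limit, so that $q_{ij}\le\Omega_i=o(\Omega)$ for $i>j$. Lemmas \ref{proj} and \ref{sign} give
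\[c\sum_{i:\,i<j}q_{ij}+\mfa(\xi_j)\,\omega(\delta_j)\le-\langle F(u),\mcz_j^0\rangle+o(\Omega)=o(\Omega).\]
By (F4) or Assumption \ref{assum}, $\mfa(\xi_j)\gtrsim1$, unless we are in the Weyl case with $u_0>0$ and $N\le10$. In that case $\mfa\ge0$ and $\omega(\delta_j)\lesssim\delta_j^m\simeq q_{0j}$. Either way $\Omega_j=o(\Omega)$, contrary to the choice of $j$.
\end{proof}

\section{Optimality of the results}\label{sec:opt}
We prove Theorem \ref{opt}. Let $\delta\to0$, and fix $\xi_1\in M$, with $|\Weyl(\xi_1)|>w_0$ in the Weyl case. If $\nu\ge2$, choose $\xi_2,\dots,\xi_\nu$ so that the mutual distances of $\xi_1,\dots,\xi_\nu$ are of order $\delta|\log\delta|$. We take $(\delta_i,\xi_i)=(\tde_i,\txi_i)=(\delta,\xi_i)$ and form $\sigma$ with the reference family. Note that $\Omega\simeq\mcq\simeq|\log\delta|^{2-N}$ if $\nu\ge2$. We call the situation \emph{linear} if $\zeta(t)=t$, and \emph{sublinear} otherwise.

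\step{Step 1.} \emph{Construction of $u_*$.} In the linear situation, put $u_*=\sigma+\Omega^{1/4}$. Then $\Gamma(u_*)\lesssim\Omega^{1/4}$ by \eqref{small}.

In the sublinear situation, consider the map
\[(\rho,\mtc)\mapsto-\mca^{-1}\big[F(\sigma+\rho)-F'(\sigma)\rho\big].\]
By Lemma \ref{linear} and the uniform continuity of $F'$, it is a contraction of a ball of radius $C\Gamma(\sigma)=o(\sqrt\Omega)$. Its fixed point gives $v=\sigma+\rho$ with $F(v)=\sum\mtc_i^k\ell_i^k$. Using the same frames at $\xi_j$ for $T_j$ and $\mcz_j^l$, we have $\ell_i^k(\mcz_j^l)\to\one_{i=j}\int_{\B_1}Z^kZ^l$ by \eqref{decouple}. Hence Lemmas \ref{proj} and \ref{inter} yield
\begin{equation}\label{mult}
\Gamma(v)\lesssim|\mtc|\lesssim\max_{j,l}|\langle F(v),\mcz_j^l\rangle|\lesssim\mcq+\max_j\mfa(\xi_j)\,\omega(\delta)+o(\Omega)\lesssim\Omega.
\end{equation}
Put $u_*=v_+=v+v_-$. From $\|v_-\|^2=-\langle F(v),v_-\rangle$ we get $\|v_-\|\le\Gamma(v)$, so $\Gamma(u_*)\lesssim\Gamma(v)\lesssim\Omega$.

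In both situations $u_*\ge0$ and $\|u_*-\sigma\|\to0$. Thus $u_*$ satisfies Assumption \ref{assum} with $\vep_0\to0$, and $\Gamma(u_*)>0$ by Proposition \ref{lower}. It remains to show that
\begin{equation}\label{goal}
\|u_*-\sigma'\|\gtrsim\zeta(\Gamma(u_*))
\end{equation}
along any subsequence, for all $\sigma'=u_0+\sum_{k=1}^\nu\mcv_{\delta_k',\xi_k'}$ such that $\|u_*-\sigma'\|\to0$. Here $\mcv$ is the family \eqref{choice}, and primes mark the objects attached to $\sigma'$.

\step{Step 2.} \emph{The parameters of $\sigma'$.} We have $V_k'\lesssim B_k'$. For $\Vp$ and $\Vt$ this holds at every scale. For $\Vg$, the scales $\delta_k'$ are bounded because $V_k'\simeq(\delta_k')^m$ where $r\ge r_0$, so (V1) applies. Lemma \ref{two} now gives, for $1\le i\le\nu$,
\[1\lesssim\int B_i^p\sigma'\lesssim\delta^m+\sum_{k=1}^\nu\bigg(\frac{\delta\delta_k'}{(\delta+\delta_k'+d_g(\xi_i,\xi_k'))^2}\bigg)^m.\]
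Hence $\delta_k'\simeq\delta$ and $d_g(\xi_i,\xi_k')\lesssim\delta$ for some $k=k(i)$. The map $i\mapsto k(i)$ is injective, as $d_g(\xi_i,\xi_j)/\delta\to\infty$ for $i\ne j$. We relabel so that it is the identity. Then $\mcq'\simeq\mcq$ and $\Omega'\simeq\Omega$, and Section \ref{sec:set} applies to $\sigma'$.

In the linear situation, $\int(V_i+V_i')\lesssim\delta^m\lesssim\sqrt\Omega$ for $i\ge1$. So $\|u_*-\sigma'\|\gtrsim\int(u_*-\sigma')\gtrsim\Omega^{1/4}$, which proves \eqref{goal}.

\step{Step 3.} \emph{The sublinear situation.} It suffices to show that $\Gamma(\sigma')\gtrsim\zeta(\Omega)$. Indeed, since $\Gamma(u_*)\lesssim\Omega=o(\zeta(\Omega))$, we then have
\[\|u_*-\sigma'\|\gtrsim\Gamma(\sigma')-\Gamma(u_*)\gtrsim\zeta(\Omega)\gtrsim\zeta(\Gamma(u_*)).\]
We use Lemma \ref{annulus} on annuli $\{\delta_1'\le d\le S\delta_1'\}$, where $d=d_g(\cdot,\xi_1')$.

\step{Case 1. ($\nu\ge2$ or $u_0>0$):} Take $S=\mcq^{-1/(N-2)}$. Let $i=2$ if $\nu\ge2$, and $i=0$ otherwise. On the annulus, (V1) gives $V_1'\simeq B_1'\gtrsim\delta^{-m}\mcq$ and $V_i'\gtrsim\delta^{-m}\mcq$. Thus $I'\gtrsim K(V_1',V_i')\gtrsim\mcq\,\delta^{2-m}d^{-4}$ there, and $\|I'\|_*\gtrsim\zeta_0(\mcq)$ by \eqref{zeta}.

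On the other hand, Lemma \ref{error} gives $\Gamma(V_k')=o(\zeta_0(\mcq))$. For $\nu\ge2$ this holds because $\mcq$ decays only logarithmically. For $\nu=1$ we have $\mcq\simeq\delta^m$. The bound is then $\zeta_0(\delta^{2m})$ in the mass case, while in the Weyl case it is $O(\delta^2)$ for $N=6$ and $o(\delta^{(N+2)/4})$ for $7\le N\le13$. Therefore $\Gamma(\sigma')\gtrsim\zeta_0(\mcq)$.

Finally, $\zeta_0(\mcq)\simeq\zeta(\Omega)$. In the Weyl case with $\nu=1$ and $11\le N\le13$, both sides are of order $\delta^{(N+2)/4}$. In all other cases, $\zeta=\zeta_0$ and $\Omega\simeq\mcq$.

\step{Case 2. ($\nu=1$ and $u_0=0$):} Now $\mcv=\Vg$, $\Omega=\omega(\delta)$, $\zeta=\zeta_0$, and either we are in the mass case or $N=6$. We claim that on a suitable annulus
\[-F(\sigma')\gtrsim\Omega\,\delta^{2-m}d^{-4}.\]
In the mass case, this follows from \eqref{Fmass} and (F4), with $S=c/\delta\simeq\Omega^{-1/(N-2)}$ and $c$ small. In the Weyl case with $N=6$, take $S=\delta^{-1/2}$. Then \eqref{green} gives $h\gtrsim r^4|\log\delta|$ and $\pa_rh\gtrsim r^3|\log\delta|$ on the annulus, and the claim follows from \eqref{FG}. In both cases Lemma \ref{annulus} yields $\Gamma(\sigma')\gtrsim\zeta_0(\Omega)$. This proves Theorem \ref{opt}.\qed

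\begin{rmk}\label{w0}
Consider the Weyl case with $\nu=1$, $u_0>0$, and $11\le N\le13$. Then \eqref{mult} gives $\Gamma(u_*)\lesssim(|\Weyl(\xi_1)|^2+o(1))\delta^4$, while Step 3 gives $\|u_*-\sigma'\|\gtrsim\delta^{(N+2)/4}$, with constants independent of $\xi_1$. So the constant in \eqref{est} must be at least of order $|\Weyl(\xi_1)|^{-(N+2)/8}$.
\end{rmk}

\section{Proof of Corollary \ref{cor}}\label{sec:cor}
Suppose that $u_n$ violates the statement with $C=n$. Taking $u_0=0$ and $\nu=0$ shows that $\Gamma(u_n)\to0$. Let $u_0$ and $\nu$ be given by Theorem \ref{struwe}. If $\nu\ge1$, then Theorem \ref{main}, with $w_0=\min_M|\Weyl|$ in the Weyl case, gives a contradiction. If $\nu=0$, then $u_n\to u_0$. Since $F'(u_0)$ is invertible, $\|u_n-u_0\|\lesssim\Gamma(u_n)$, which is again a contradiction.\qed

\appendix
\section{Some useful estimates}\label{app}

\begin{lemma}\label{two}
Let $a>2$ and $a\ne N$. For any two pairs $(\delta_i,\xi_i),(\delta_j,\xi_j)\in(0,\infty)\times M$,
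\[\int s_i^{-a}s_j^{2-N}\lesssim D_{ij}^{2-a}+\delta_i^{N-a}D_{ij}^{2-N}.\]
\end{lemma}
\begin{proof}
Since $s_i+s_j\ge D=D_{ij}$, we have $\max\{s_i,s_j\}\gtrsim\min\{s_i,s_j\}+D$. Use polar coordinates at $\xi_j$ on $\{s_j\le s_i\}$, and at $\xi_i$ on the complement. This gives the bound
\[\int_0^\infty(t+D)^{-a}\,t\,dt+\int_{\delta_i}^\infty(t+D)^{2-N}t^{N-1-a}dt.\]
Splitting both integrals at $t=D$ finishes the proof.
\end{proof}

\begin{lemma}\label{scale}
If $0<a+N<2mb$, then $b\int_{\R^N}|y|^aU^{b-1}Z^0=(a+N-mb)\int_{\R^N}|y|^aU^b$.
\end{lemma}
\begin{proof}
Differentiate $\int_{\R^N}|y|^aU_\delta^b=\delta^{a+N-mb}\int_{\R^N}|y|^aU^b$ at $\delta=1$.
\end{proof}

\begin{lemma}\label{annulus}
Let $d=d_g(\cdot,\xi)$, $\lambda>0$, and $8\le S\le r_0/\delta$. If $f\in H^{-1}(M)$ satisfies $f\ge\lambda\delta^{2-m}d^{-4}$ on $\{\delta\le d\le S\delta\}$, then $\|f\|_*^2\gtrsim\lambda^2\int_1^St^{N-7}dt$.
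\end{lemma}
\begin{proof}
Choose $\eta\in C_c^\infty((1,S))$ with $0\le\eta\le1$, $\eta=1$ on $[2,S/2]$, and $|\eta'(t)|\lesssim1/t$. Let $\phi=\delta^{2-m}d^{-2}\eta(d/\delta)$ and $J=\int_1^St^{N-7}dt$. Then $\langle f,\phi\rangle\gtrsim\lambda J$ and $\|\phi\|^2\lesssim J$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Au} T. Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. \textbf{55} (1976), 269--296.

\bibitem{B} A. Bahri, \emph{Critical points at infinity in some variational problems}, Pitman Res. Notes Math. Ser. 182, Longman, 1989.

\bibitem{BC} A. Bahri and J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. \textbf{41} (1988), 253--294.

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. \textbf{100} (1991), 18--24.

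\bibitem{CK} H. Chen and S. Kim, \emph{Sharp quantitative stability of the Yamabe problem}, arXiv:2404.13961.

\bibitem{CKW} H. Chen, S. Kim, and J. Wei, \emph{Sharp quantitative stability estimates for the Brezis--Nirenberg problem}, arXiv:2506.07602.

\bibitem{CFM} G. Ciraolo, A. Figalli, and F. Maggi, \emph{A quantitative analysis of metrics on $\R^n$ with almost constant positive scalar curvature, with applications to fast diffusion flows}, Int. Math. Res. Not. (2018), 6780--6797.

\bibitem{DSW} B. Deng, L. Sun, and J. Wei, \emph{Sharp quantitative estimates of Struwe's decomposition}, Duke Math. J. \textbf{174} (2025); arXiv:2103.15360.

\bibitem{DHR} O. Druet, E. Hebey, and F. Robert, \emph{Blow-up theory for elliptic PDEs in Riemannian geometry}, Princeton University Press, 2004.

\bibitem{EPV} P. Esposito, A. Pistoia, and J. V\'etois, \emph{The effect of linear perturbations on the Yamabe problem}, Math. Ann. \textbf{358} (2014), 511--560.

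\bibitem{FG} A. Figalli and F. Glaudo, \emph{On the sharp stability of critical points of the Sobolev inequality}, Arch. Ration. Mech. Anal. \textbf{237} (2020), 201--258.

\bibitem{LP} J. M. Lee and T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. \textbf{17} (1987), 37--91.

\bibitem{MM} A. Malchiodi and M. Mayer, \emph{Prescribing Morse scalar curvatures: blow-up analysis}, arXiv:1812.09457.

\bibitem{R} O. Rey, \emph{The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. \textbf{89} (1990), 1--52.

\bibitem{RV} F. Robert and J. V\'etois, \emph{A general theorem for the construction of blowing-up solutions to some elliptic nonlinear equations via Lyapunov--Schmidt's finite-dimensional reduction}, in: Concentration Analysis and Applications to PDE, Birkh\"auser, 2013, 85--116.

\bibitem{Sc} R. Schoen, \emph{Conformal deformation of a Riemannian metric to constant scalar curvature}, J. Differential Geom. \textbf{20} (1984), 479--495.

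\bibitem{SY1} R. Schoen and S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979), 45--76.

\bibitem{SY2} R. Schoen and S.-T. Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. \textbf{92} (1988), 47--71.

\bibitem{S} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. \textbf{187} (1984), 511--517.

\bibitem{WYY} J. Wei, Z. Yan, and Z. Yang, \emph{Sharp stability for mixed bubbles on hyperbolic space}, arXiv:2610.15920.
\end{thebibliography}
\end{document}
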